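\documentclass{article}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RRT}{\mathfrak{R}}
\newcommand{\pt}{\mathfrak{P}\mathfrak{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Group velocity and Dirac points in honeycomb photonic media}
\author{Claude}
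\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dispersion surfaces of a honeycomb photonic crystal can meet in cones, whose vertices are called Dirac points. Hu, Hong and Zhu gave a criterion for such points for two-dimensional Maxwell operators with a general honeycomb material weight. We give a short, self-contained proof of their theorem, including the Lipschitz continuity of the corrections to the cone. The proof uses neither a reduction of the eigenvalue problem nor analytic perturbation theory. We show that the group velocity is almost radial, and integrate. The resulting estimate has an explicit constant and holds for every quasimomentum.
\end{abstract}

\section{Introduction}

Dirac points are the starting point of many constructions of robust wave propagation in honeycomb media. This work concerns their existence for electromagnetic waves.

Consider a linear medium which is invariant in one direction and in which the transverse electric and transverse magnetic fields decouple. As explained in \cite{HHZ}, Maxwell's equations for either field lead to the eigenvalue problem $\MM_W\bPsi=\omega\bPsi$ for $\bPsi:\mathbb{R}^2\to\mathbb{C}^3$, where
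\begin{equation}\label{eq.M}
\MM_W=W(\bx)\LL,\qquad
\LL=\begin{pmatrix}0&0&\ii\partial_{x_1}\\0&0&\ii\partial_{x_2}\\ \ii\partial_{x_1}&\ii\partial_{x_2}&0\end{pmatrix},\qquad
W(\bx)=\begin{pmatrix}A(\bx)&\mathbf{0}\\ \mathbf{0}&a(\bx)\end{pmatrix}.
\end{equation}
The $2\times2$ matrix $A$ and the scalar $a$ are determined by the permittivity and the permeability. They need not be smooth.

\begin{definition}\label{def.adm}
A measurable weight $W$ of the form (\ref{eq.M}) is admissible if it is Hermitian and there are constants $c,m>0$ with $cI\le W(\bx)\le mI$ for all $\bx$.
\end{definition}

\subsection{Motivations and main results}

The main theorem of Hu, Hong and Zhu \cite[Theorem 1]{HHZ} concerns a double eigenvalue $\omega_D$ at a vertex $\bK$ of the Brillouin zone. Under a symmetry condition and a non-degeneracy condition $C_D>0$, the two bands through $(\bK,\omega_D)$ have the form
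\[
\omega(\bk)=\omega_D\pm C_D|\bk-\bK|\,(1+e_\pm(\bk)),
\]
where $e_\pm$ are Lipschitz continuous and vanish at $\bK$.

Write $\bk-\bK=rn$ with $r>0$ and $|n|=1$. The theorem then says that the \emph{slope} $s=(\omega-\omega_D)/r$ of each band is Lipschitz continuous and tends to $\pm C_D$. Since $r\nabla s=\nabla\omega-sn$, the Lipschitz property means that the group velocity $\nabla\omega$ equals $sn+O(r)$. We verify this directly, with the following results.
\begin{enumerate}
\item We obtain the velocity estimate from the eigenvalue equation and the anticommutation of two Pauli matrices (Lemma \ref{lem.v}).
\item We deduce the full theorem (Theorem \ref{theo.main}). Moreover, $e_\pm$ are Lipschitz on all of $\mathbb{R}^2$ with constant $10m^2/(gC_D)$, where $g$ is the distance from $\omega_D$ to the rest of the spectrum at $\bK$.
\end{enumerate}

\subsection{Connections to earlier work and outline}

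For Schr\"odinger operators, Dirac points were obtained by Grushin \cite{Gr} for weak honeycomb potentials and by Fefferman and Weinstein \cite{FW} for generic ones. The method of \cite{FW} is a Lyapunov--Schmidt reduction. One solves for the part of the eigenfunction orthogonal to the degenerate eigenspace, expands a $2\times2$ determinant which depends nonlinearly on the eigenvalue, and then studies the existence and regularity of its roots. This scheme, or its Schur complement form, is used in \cite{LWZ,CW,DL}. It is also used in \cite{HHZ}, where the last step is stated without details. Berkolaiko and Comech \cite{BC} gave a simpler treatment based on symmetry. They take the splitting of the double eigenvalue from analytic perturbation theory (see \cite{Kato}), and their theorem bounds the size of the remainder without asserting the Lipschitz property.

The proof below only estimates eigenfunctions which are already known to exist. There is thus no equation to solve, and no resolvent expansion, contour integral or analytic branch appears. One estimate gives both the size and the regularity of $e_\pm$. We take for granted the spectral theorem, Rellich's compact embedding, the min--max principle, and the fact that a Lipschitz function of one variable is the integral of its almost everywhere derivative.

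The individual ingredients are not new. The symmetry computation in Proposition \ref{prop.sym} is that of \cite{FW,HHZ}, and we include its proof. The first inequality in (\ref{eq.loc}) is the simplest case of the Davis--Kahan bound \cite{DK}. Inequality (\ref{eq.HF}) is a form of the Hellmann--Feynman formula \cite{Fe}, derived from the familiar second-order accuracy of Rayleigh quotients. The contribution of this paper is the route to the theorem through the velocity estimate (\ref{eq.vel}).

Section \ref{sec.fb} fixes the notation and recalls the band functions and the symmetries. Section \ref{sec.dirac} states and proves the theorem, and Section \ref{sec.end} discusses the scope of the argument.

\section{Honeycomb media and Floquet--Bloch theory}\label{sec.fb}

The material in this section is standard. Our conventions are those of \cite{HHZ}.

\subsection{Hexagonal lattice}

Let $\Lambda$ be the lattice generated by $(\frac{\sqrt3}{2},\pm\frac12)^T$, and let $\Omega$ be a fundamental cell. Set
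\[
\bK=\begin{pmatrix}0\\ 4\pi/3\end{pmatrix},\qquad
R=\frac12\begin{pmatrix}-1&\sqrt3\\-\sqrt3&-1\end{pmatrix},\qquad \tau=e^{2\pi\ii/3}.
\]
The rotation $R$ preserves $\Lambda$, and $R\bK-\bK$ lies in the dual lattice. The eigenvalues of $R$ are $\tau$ and $\overline\tau$, with eigenvectors $(1,\ii)^T$ and $(1,-\ii)^T$.

For $\bk\in\mathbb{R}^2$, let $\bL^2_\bk$ be the space of locally square integrable fields $\bPsi=(\bPsi^\bot,\bPsi^{(3)})$, with values in $\mathbb{C}^2\times\mathbb{C}$, such that $\bPsi(\bx+\vv)=e^{\ii\bk\cdot\vv}\bPsi(\bx)$ for $\vv\in\Lambda$. Its inner product and norm are always the weighted ones,
\[
\la\bPsi,\bPhi\ra=\int_\Omega\bPsi^*W^{-1}\bPhi\,d\bx,\qquad \|\bPsi\|^2=\la\bPsi,\bPsi\ra.
\]

\subsection{Floquet--Bloch theory}\label{sec.bloch}

Let $W$ be admissible and $\Lambda$-periodic. On the domain $\{\bPsi\in\bL^2_\bk:\LL\bPsi\in\bL^2_\bk\}$ we have $\MM_W=\bigl(\begin{smallmatrix}0&G\\G^*&0\end{smallmatrix}\bigr)$, where $G=\ii A\nabla$ is the closed operator defined on $\bk$-quasiperiodic $H^1_{\rm loc}$ functions. Hence $\MM_W$ is self-adjoint. By Rellich's theorem, $G^*G$ has an orthonormal eigenbasis $f_j$ with eigenvalues $\omega_j(\bk)^2$, where $0\le\omega_1(\bk)\le\omega_2(\bk)\le\cdots\to\infty$. The fields $(\pm Gf_j/\omega_j,f_j)$ with $\omega_j>0$ are eigenfunctions of $\MM_W$, and their orthogonal complement is $\ker\MM_W$. So the spectrum of $\MM_W$ consists of the isolated eigenvalues $0$ and $\pm\omega_j(\bk)$, the nonzero ones being listed with multiplicity.

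The \emph{band functions} $\omega_j$ are given by the min--max formula
\[
\omega_j(\bk)=\min_{\substack{X\subset H^1_{\rm per}\\ \dim X=j}}\ \max_{0\ne f\in X}\
\frac{\|A^{1/2}(\ii\nabla-\bk)f\|_{L^2(\Omega)}}{\|a^{-1/2}f\|_{L^2(\Omega)}},
\]
so the triangle inequality yields
\begin{equation}\label{eq.lip}
|\omega_j(\bk)-\omega_j(\bk')|\le m|\bk-\bk'|.
\end{equation}

Conjugation by $e^{\ii\kappa\cdot\bx}$ identifies $\MM_W$ on $\bL^2_{\bK+\kappa}$ with $\MM_W+V(\kappa)$ on $\bL^2_\bK$, where $V(\kappa)=-W\bigl(\begin{smallmatrix}0&\kappa\\ \kappa^T&0\end{smallmatrix}\bigr)$. From now on all operators act in $\bL^2_\bK$. With the dot denoting the bilinear product, we have
\begin{equation}\label{eq.F}
\la\bPsi,V(\kappa)\bPhi\ra=-\kappa\cdot\cF(\bPsi,\bPhi),\qquad
\cF(\bPsi,\bPhi):=\int_\Omega\Bigl[\overline{\bPsi^\bot}\,\bPhi^{(3)}+\overline{\bPsi^{(3)}}\,\bPhi^\bot\Bigr]d\bx.
\end{equation}
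The operator $V(\kappa)$ is self-adjoint and linear in $\kappa\in\mathbb{R}^2$, and $\|V(\kappa)\|\le m|\kappa|$.

\subsection{Honeycomb material weight and its symmetries}

\begin{definition}\label{def.honey}
An admissible $\Lambda$-periodic weight $W$ is a honeycomb material weight if
\[
A(R^*\bx)=R^*A(\bx)R,\qquad a(R^*\bx)=a(\bx),\qquad \overline{W(-\bx)}=W(\bx).
\]
\end{definition}

The corresponding rotation and parity-time operators are
\[
[\RRT\bPsi](\bx)=\bigl(R\bPsi^\bot(R^*\bx),\,\bPsi^{(3)}(R^*\bx)\bigr),\qquad
[\pt\bPsi](\bx)=\overline{\bPsi(-\bx)}.
\]
They map $\bL^2_\bK$ onto itself and commute with each other. They commute with $\LL$ by the chain rule and with $W$ by Definition \ref{def.honey}, hence with $\MM_W$. They also preserve the norm, by a change of variables, because $R^*\Omega$ and $-\Omega$ are again fundamental cells. We write $\bL^2_{\bK,\tau}$ and $\bL^2_{\bK,\overline\tau}$ for the eigenspaces of $\RRT$ with eigenvalues $\tau$ and $\overline\tau$.

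\section{Conically degenerate points}\label{sec.dirac}

Throughout this section we make the hypothesis of \cite[Theorem 1]{HHZ}:
\begin{itemize}
\item[(H)] $W$ is a honeycomb material weight, $\omega_D=\omega_b(\bK)=\omega_{b+1}(\bK)$ for some $b\ge1$, and the eigenspace $\cE=\ker(\MM_W-\omega_D)$ is a two-dimensional subspace of $\bL^2_{\bK,\tau}\oplus\bL^2_{\bK,\overline\tau}$.
\end{itemize}
Let $P$ be the orthogonal projection onto $\cE$, and let $g>0$ be the distance from $\omega_D$ to the rest of the spectrum of $\MM_W$ in $\bL^2_\bK$.

\subsection{The eigenspace and the group velocity}

We begin with the only step that uses the symmetries.

\begin{prop}\label{prop.sym}
The space $\cE$ has an orthonormal basis $\bPsi_1\in\bL^2_{\bK,\tau}$, $\bPsi_2=\pt\bPsi_1\in\bL^2_{\bK,\overline\tau}$. In any such basis, $PV(\xi)|_\cE=C_D\,\sigma(\xi)$ for all $\xi\in\mathbb{R}^2$, where
\begin{equation}\label{eq.CD}
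C_D=\frac12\Bigl|\cF(\bPsi_1,\bPsi_2)\cdot\begin{pmatrix}1\\-\ii\end{pmatrix}\Bigr|,\qquad
\sigma(\xi)=\begin{pmatrix}0&\eta(\xi_1+\ii\xi_2)\\ \overline\eta(\xi_1-\ii\xi_2)&0\end{pmatrix},
\end{equation}
and $\eta$ is a constant of modulus one.
\end{prop}

\begin{proof}
The restriction of $\RRT$ to $\cE$ is unitary, with eigenvalues in $\{\tau,\overline\tau\}$. The antilinear isometry $\pt$ exchanges its two eigenspaces, so each is a line. This gives the basis.

A change of variables shows that $\cF(\RRT\bPsi,\RRT\bPhi)=R\cF(\bPsi,\bPhi)$. Hence $\cF(\bPsi_j,\bPsi_j)$ is fixed by $R$, and so it vanishes. Likewise $R$ multiplies $\cF(\bPsi_1,\bPsi_2)$ by $\overline\tau^2=\tau$, so this vector equals $z(1,\ii)^T$ for some $z\in\mathbb{C}$. Then $|z|=C_D$. Write $z=-C_D\eta$ and apply (\ref{eq.F}).
\end{proof}

For unit vectors $n,\xi\in\mathbb{R}^2$, the Hermitian matrix $\sigma(n)$ has eigenvalues $1$ and $-1$, and
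\begin{equation}\label{eq.pauli}
\sigma(n)^2=I,\qquad \sigma(\xi)\sigma(n)+\sigma(n)\sigma(\xi)=2(n\cdot\xi)I.
\end{equation}
These relations control the quantity $\la\bu,V(\xi)\bu\ra$, which plays the role of the group velocity of a Bloch mode $\bu$ in the direction $\xi$.

\begin{lemma}\label{lem.v}
Let $r>0$ and $|n|=1$. Let $\bu$ be a normalized eigenfunction of $\MM_W+V(rn)$ with eigenvalue $\omega_D+rs$, where $|s|\le m$. Put $\bp=P\bu$ and $\varepsilon=2mr/g$. Then
\begin{equation}\label{eq.loc}
\|\bu-\bp\|\le\varepsilon,\qquad \|(C_D\sigma(n)-s)\bp\|\le m\varepsilon,
\end{equation}
and, for every unit vector $\xi\in\mathbb{R}^2$,
\begin{equation}\label{eq.vel}
\bigl|\la\bu,V(\xi)\bu\ra-s\,n\cdot\xi\bigr|\le5m\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalue equation reads
\[
(\MM_W-\omega_D)\bu=r\,(s-V(n))\bu.
\]
The left side has norm at least $g\|\bu-\bp\|$, and the right side has norm at most $2mr$. Also $P$ annihilates the left side, so $(s-C_D\sigma(n))\bp=PV(n)(\bu-\bp)$. This proves (\ref{eq.loc}).

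Let $T=V(\xi)-s\,n\cdot\xi$. Since $\|T\|\le2m$, the numbers $\la\bu,T\bu\ra$ and $\la\bp,T\bp\ra$ differ by at most $4m\varepsilon$. By (\ref{eq.pauli}),
\[
\la\bp,T\bp\ra=C_D\la\bp,\sigma(\xi)\bp\ra-s\,(n\cdot\xi)\|\bp\|^2
=\operatorname{Re}\bigl\la\bp,\ \sigma(\xi)\sigma(n)\,(C_D\sigma(n)-s)\bp\bigr\ra,
\]
which has modulus at most $m\varepsilon$ by (\ref{eq.loc}). This proves (\ref{eq.vel}).
\end{proof}

\subsection{Existence of Dirac points}

We can now prove \cite[Theorem 1]{HHZ}, with an explicit constant and without the restriction to small $|\bk-\bK|$.

\begin{theo}\label{theo.main}
Assume {\rm(H)}, and suppose that the constant $C_D$ in (\ref{eq.CD}) is positive. Then $(\bK,\omega_D)$ is a Dirac point. More precisely, for all $\bk\in\mathbb{R}^2$,
\begin{align*}
\omega_{b+1}(\bk)-\omega_D&=+C_D|\bk-\bK|\,(1+e_+(\bk)),\\
\omega_{b}(\bk)-\omega_D&=-C_D|\bk-\bK|\,(1+e_-(\bk)),
\end{align*}
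where $e_\pm$ are Lipschitz continuous with constant $C=10m^2/(gC_D)$ and $|e_\pm(\bk)|\le C|\bk-\bK|$.
\end{theo}

\begin{proof}
For $\kappa\ne0$ define the slopes
\[
s_+(\kappa)=\frac{\omega_{b+1}(\bK+\kappa)-\omega_D}{|\kappa|},\qquad
s_-(\kappa)=\frac{\omega_{b}(\bK+\kappa)-\omega_D}{|\kappa|}.
\]
By (\ref{eq.lip}), they are locally Lipschitz away from the origin, and $-m\le s_-\le s_+\le m$. Put $L=10m^2/g$. We show that $s_\pm$ extend to $L$-Lipschitz functions on $\mathbb{R}^2$ with $s_\pm(0)=\pm C_D$. The theorem then holds with $e_\pm(\bk)=\pm s_\pm(\bk-\bK)/C_D-1$.

\medskip
\emph{Step 1: the Lipschitz bound.} Fix a sign and a closed segment $\kappa_t=\kappa_0+t\xi$, $|\xi|=1$, which avoids the origin. Write $r_t=|\kappa_t|$, $n_t=\kappa_t/r_t$ and $s_t=s_\pm(\kappa_t)$. Then $\lambda_t=\omega_D+r_ts_t$ is an eigenvalue of $\MM_W+V(\kappa_t)$. Let $\bu_t$ be any normalized eigenfunction for it.

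Fix a point $t$ at which $s_t$, and hence $\lambda_t$, is differentiable. The self-adjoint operator $S=\MM_W+V(\kappa_t)-\lambda_t$ satisfies
\[
S\bu_{t+h}=\bigl(\lambda_{t+h}-\lambda_t-hV(\xi)\bigr)\bu_{t+h},
\]
and this vector has norm at most $2m|h|$ by (\ref{eq.lip}). Since $0$ is isolated in the spectrum of $S$, there is $\gamma>0$ such that $|x|\le\gamma x^2$ on that spectrum. The spectral theorem gives $|\la\bu_{t+h},S\bu_{t+h}\ra|\le\gamma\|S\bu_{t+h}\|^2$, and therefore
\begin{equation}\label{eq.HF}
\Bigl|\frac{\lambda_{t+h}-\lambda_t}{h}-\la\bu_{t+h},V(\xi)\bu_{t+h}\ra\Bigr|\le4\gamma m^2|h|.
\end{equation}
Apply (\ref{eq.vel}) to $\bu_{t+h}$ and let $h\to0$. We obtain
\[
|\lambda_t'-s_t\,n_t\cdot\xi|\le Lr_t.
\]
As $r_t'=n_t\cdot\xi$, the left side equals $r_t|s_t'|$. Thus $|s_t'|\le L$ almost everywhere. Integration gives $|s_\pm(\kappa)-s_\pm(\kappa')|\le L|\kappa-\kappa'|$ whenever the segment from $\kappa$ to $\kappa'$ avoids the origin, and by continuity for all $\kappa,\kappa'\neq0$. So $s_\pm$ extend to $L$-Lipschitz functions on $\mathbb{R}^2$.

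\medskip
\emph{Step 2: the values at the origin.} Fix a unit vector $n$. For small $r>0$, choose orthonormal eigenfunctions $\bu_+(r),\bu_-(r)$ of $\MM_W+V(rn)$ with eigenvalues $\omega_D+rs_\pm(rn)$. Since $\cE$ is finite-dimensional, (\ref{eq.loc}) shows that along a sequence $r\to0$ they converge to an orthonormal pair $\bPhi_\pm\in\cE$ with
\[
C_D\sigma(n)\bPhi_\pm=s_\pm(0)\bPhi_\pm.
\]
Hence $s_-(0)\le s_+(0)$ are the two eigenvalues of $C_D\sigma(n)$, namely $-C_D$ and $C_D$.
\end{proof}

\section{Conclusions and discussions}\label{sec.end}

We have derived the conical shape of the two bands, together with the Lipschitz continuity of the corrections, from the velocity estimate (\ref{eq.vel}). The eigenfunctions in Step 1 need not depend continuously on $t$, and their eigenvalues need not be simple. This is why the estimate survives crossings with other bands and holds on the whole plane.

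The condition $C_D>0$ was used only to define $e_\pm$. Under (H) alone, the proof shows that the two bands differ from $\omega_D\pm C_D|\bk-\bK|$ by at most $10m^2|\bk-\bK|^2/g$. We have not tried to optimize the factor $10$.

Like the original statement, Theorem \ref{theo.main} is a criterion. The verification of its hypotheses for low contrast media, and the envelope dynamics near a Dirac point, are separate questions treated in \cite{HHZ}.

\end{document}
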